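\documentclass[10pt,aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bL}{\bar\Lambda}

\begin{document}

\title{A sharp bound on the sensitivity lost to astrophysical confusion noise\\
at third-generation gravitational-wave detector networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact binaries that are missed or imperfectly subtracted leave a correlated
confusion noise in third-generation detector networks. This biases the search for a
cosmological background by an amount that does not decrease with the observation
time. We bound the part of this loss of sensitivity that is unavoidable, for Gaussian
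noise and a Poisson population of sources with known waveforms. Subtracting a
posterior sample of the whole catalog cancels the confusion noise for every filter
function. We prove that the variance of the optimal search then exceeds its
foreground-free value by at most a factor $1+\epsilon/\phi$, with
$\epsilon\simeq R\bL^2/(2B)$ for a detector pair. Here $R$ is the event rate, $B$ the
bandwidth of the search, $\bL$ is at most of the order of the logarithm of the number
of distinguishable waveforms per event, and $\phi$ is the efficiency with which the
unknown population parameters are measured. The bound does not grow with the
observation time. It holds for signals that overlap arbitrarily and have any
signal-to-noise ratio, without linearizing the waveforms. We also construct
populations for which no analysis can do asymptotically better, so the coefficient of
$\epsilon/\phi$ is optimal.
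\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Third-generation (3G) gravitational-wave detectors such as Einstein Telescope
(ET)~\cite{ET} and Cosmic Explorer (CE)~\cite{CE} will receive $10^5$--$10^6$
signals per year from binary black holes (BBHs) and binary neutron stars (BNSs). A
cosmological background will have to be found underneath them. The loud signals can be
fitted and subtracted, but the fits have errors, and many BNSs remain below the
detection threshold~\cite{Cutler,Regimbau,Sachdev,Zhou,Bellie}.

Belgacem {\em et al.}~\cite{Belgacem} described what is left after this subtraction
as a noise correlated between detectors, and computed its effect on a
cross-correlation search. For ET and two CEs, and $10^4$ BNSs (five days of data in
their model), they found a bias of a few standard deviations in the two most affected
detector pairs. Measured in these units the bias grows as the square root of the
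observation time $T$, so after one year it is about eight times larger. Unless it is
modeled, it is a floor on the sensitivity.

Simulations indicate that one can go below this floor by using the source
population~\cite{Li,Zhong} or a likelihood that includes the sub-threshold
events~\cite{Smith,Biscoveanu,Clarke}. In particular, Ref.~\cite{Zhong} comes within
a factor $1.6$--$1.9$ of the foreground-free sensitivity. These results concern
particular populations, and rely on approximate likelihoods or on signals that do not
overlap. They leave open how much information a foreground can actually destroy.

In this paper we answer this question with an inequality. Let $\sigma$ be the smallest
error with which the amplitude of a weak cosmological background can be measured
without bias, and $\sigma_0$ its value with no foreground. For a detector pair we
prove that
\be\label{intro}
\frac{\sigma^2}{\sigma_0^2}\le 1+\frac{1}{\phi}\,
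\frac{R\bL^2/(2B)}{[1-3R\bL/(4B)]^2}\,,
\ee
whenever $3R\bL<4B$. The quantities $B$, $\phi$ and $\bL$ are defined in
Eqs.~(\ref{defB}), (\ref{defphi}) and (\ref{defLbar}). The main step is to find a
statistic that responds to the background like the usual cross-correlation, but on
which each binary has only a logarithmic influence, however loud it is and whatever
it overlaps with.

The paper proceeds as follows. Section~\ref{sec:setup} fixes the notation and the
assumptions. In Sec.~\ref{sec:cancel} we describe a subtraction that leaves no
confusion noise. We derive the bound in Sec.~\ref{sec:upper}, and show in
Sec.~\ref{sec:sharp} that it is sharp. Section~\ref{sec:numbers} gives orders of
magnitude for a 3G network, and Sec.~\ref{sec:concl} our conclusions. Earlier work is
discussed in App.~\ref{app:comp}.

\section{Characterization of the data and of the sensitivity}\label{sec:setup}

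\subsection{The search without foreground}

We keep a finite number of Fourier modes of each detector, whiten them, and collect
their real and imaginary parts in a real vector
\be
s=n+h\,.
\ee
Here $h$ is the astrophysical foreground, so that $|h|$ is its network
signal-to-noise ratio (SNR). The vector $n$ contains the instrumental noise and the
cosmological background. It is Gaussian, with zero mean and covariance
\be
\Cov n=1+\omega Q\,,
\ee
where $\omega$ is the amplitude to be measured and $Q$ is a known symmetric matrix
with eigenvalues in $[-1,1]$. Our results hold for any such $Q$, and therefore for any
network and any spectral shape. We define
\be
Y(n)=\tfrac12\left(n^TQn-\tr Q\right),\qquad D=\tr Q^2\,.
\ee
All averages $\av{\dots}$ are evaluated at $\omega=0$ and, unless a subscript is
shown, are over all random variables. Differentiating the Gaussian density, we have
for any $G$
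\be\label{slope}
\partial_\omega\av{G}\big|_{\omega=0}=\av{G\,Y(n)}
=\tfrac12\tr\big(Q\,\av{\nabla_n\nabla_n G}\big)\,,
\ee
where the last form holds for smooth $G$. Since $\Var Y=D/2$, the optimal estimator
without foreground is $2Y/D$, and
\be
\sigma_0^2=2/D\,.
\ee

For the cross-correlation of two detectors $a,b$, the matrix $Q$ connects each real
component of $a$ to the same component of $b$ with an entry $q(f)$, where
\be
\omega\, q(f)=\frac{\Gamma_{ab}(f)S_h(f)}{[S_{n,a}(f)S_{n,b}(f)]^{1/2}}\,,\qquad
\max_f|q|=1\,.
\ee
As in Ref.~\cite{Belgacem}, $\Gamma_{ab}$ is the overlap reduction function and $S_h$
the spectral density of the background. We count its auto-power as part of the noise
spectral densities $S_{n,a}$, $S_{n,b}$. The bins have width $1/T$, so
\be\label{defB}
D=4TB\,,\qquad B\equiv\int_0^\infty df\,q^2(f)\,,
\ee
and $\omega/\sigma_0$ is the standard optimal signal-to-noise ratio~\cite{Allen}.

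\subsection{The astrophysical foreground}

The catalog $\eta=\{\theta_i\}$ lists the parameters of all events in the run,
including their arrival times, and $h=\sum_i h_{\theta_i}$. We assume that $\eta$ is a
Poisson process, independent of $n$, with mean number of events $\nu(d\theta)$. The
mean total number is $N=\int\nu(d\theta)=RT$. We write $\av{\dots}_U$ for the average
over catalogs.

The waveforms $h_\theta$ are assumed known, but their dependence on $\theta$ is
arbitrary, and nothing is assumed about their mutual overlaps. We take $|h_\theta|$
bounded, which ensures that the averages below exist and can be differentiated. The
value of this bound enters none of the results.

The population may depend smoothly on a finite set of unknown parameters $\lambda$.
Then $\partial_\lambda\av{G}=\av{G\,\cS}$, where
\be
\cS=\sum_i\partial_\lambda\ln\nu(\theta_i)-\partial_\lambda N\,.
\ee
The matrix $J=\av{\cS\cS^T}$, assumed finite and invertible, is the Fisher matrix for
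$\lambda$ of a complete, error-free catalog.

We define $\sigma^2$ as the smallest variance of a statistic $G(s)$ with
\be\label{unbiased}
\av{G}=0\,,\qquad \av{G\,Y}=1\,,\qquad \av{G\,\cS}=0\,.
\ee
These conditions say that $G$ is an unbiased estimator of $\omega$, to first order in
$\omega$ and in the error on $\lambda$. Thus $\sigma$ is the Cram\'er--Rao error of
the exact likelihood, marginalized over $\lambda$.

To specify how well the population is measured, we suppose that some estimator
$\hat\lambda(s)$ is unbiased in the same sense, i.e. $\av{\hat\lambda}=\lambda$,
$\av{\hat\lambda\,\cS^T}=1$ and $\av{\hat\lambda\,Y}=0$, and that
\be\label{defphi}
\Cov\hat\lambda\le\phi^{-1}J^{-1}\,,\qquad 0<\phi\le1\,.
\ee
For instance, if only the overall rate is unknown and it is obtained by counting
detections, $\phi$ is approximately the detected fraction. For a known population we
omit $\cS$ and set $\phi=1$.

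\subsection{Three standard results}

The Mecke formula for a Poisson process~\cite{Last} states that, for any non-negative
or integrable $f$,
\be\label{mecke}
\Big\langle\sum_i f(\theta_i,\eta\setminus\theta_i)\Big\rangle_U
=\int\nu(d\theta)\,\av{f(\theta,\eta)}_U\,.
\ee
Next, let $W(n,\eta)$ be square integrable and smooth in $n$, and let
$\Delta_\theta W$ be its change when the event $\theta$ is added to the catalog. The
Gaussian~\cite{BLM} and Poisson~\cite{Last} Poincar\'e inequalities, combined by the
Efron--Stein inequality~\cite{BLM}, give
\be\label{poincare}
\Var W\le\av{|\nabla_nW|^2}+\int\nu(d\theta)\,\av{(\Delta_\theta W)^2}\,.
\ee
Finally, let $y=v+z$, where $v$ has finite variance and $z$ is an independent standard
Gaussian vector. Let $I$ be the mutual information between $v$ and $y$, and
$\hat v(y)$ the posterior mean of $v$. Then
\be\label{immse}
\av{|v-\hat v|^2}\le 2I\,.
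\ee
Indeed, $2I$ is the integral over $0<t<1$ of the minimum mean square error on $v$
given $\sqrt t\,v+z$, and this error is non-increasing in $t$~\cite{Guo}.

\section{Cancellation of the confusion noise}\label{sec:cancel}

The confusion noise of Ref.~\cite{Belgacem} results from subtracting the best fit to
each event above a threshold. Consider instead drawing a whole catalog $\eta'$, with
no threshold, from the posterior given $s$, computed at $\omega=0$ with the Poisson
prior $\nu$. Let
\be
r=s-\sum_{\theta\in\eta'}h_\theta
\ee
be the cleaned output. At $\omega=0$, Bayes' theorem implies that $(s,\eta')$ has the
same joint distribution as $(s,\eta)$. Therefore $r$ has exactly the distribution of
$n$; this is a known property of posterior samples~\cite{Johnson}. In particular
\be\label{zero}
\av{\tilde r_a^*(f)\,\tilde r_b(f)}=0\qquad(a\neq b)
\ee
at all frequencies. The effective correlated noise of Ref.~\cite{Belgacem} vanishes,
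and so does the search-independent upper bound built from it.

Equation~(\ref{zero}) is not enough, since replacing the data by simulated noise would
also satisfy it. We need to know how much of the cosmological signal survives. Let
$U(s)$ be the average of $Y(r)$ over the posterior, which is the conditional mean of
$Y(n)$ given $s$. By \eq{slope}, $U$ is the derivative with respect to $\omega$ of the
exact log-likelihood. Likewise, the posterior mean of $\cS$ is its derivative with
respect to $\lambda$. Projecting any $G$ on these quantities preserves \eq{unbiased}
and does not increase the variance, so a linear combination of them attains $\sigma$.

For a known population, $\av{U^2}=1/\sigma^2$. The mean of $Y(r)$ over $k$ independent
draws then has slope $\sigma^{-2}$ in $\omega$ and variance
$\sigma^{-2}+(\sigma_0^{-2}-\sigma^{-2})/k$. It measures $\omega$ with variance
\be
\sigma_k^2=\sigma^2\left[1+\frac1k\left(\frac{\sigma^2}{\sigma_0^2}-1\right)\right].
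\ee
The cost of the cancellation is thus determined by $\sigma/\sigma_0$.

\section{Upper bound on the loss of sensitivity}\label{sec:upper}

\subsection{General strategy}

We cannot compute $\av{U^2}$ directly, because overlaps couple all the events in the
posterior. However, any other statistic gives an upper bound on $\sigma$. Given
$F(s)$, write
\be
F=Y(n)+W\,,\quad V=\Var W\,,\quad \mu=-2\av{WY}\,,
\ee
and assume $\mu<D$. With $c=\av{W\cS}$, we decompose
\begin{align}
W-\av{W}&=-\frac{\mu}{D}\,Y+c^TJ^{-1}\cS+W'\,,\\
\hat\lambda-\lambda&=J^{-1}\cS+\xi\,.
\end{align}
The variables $Y$ and $\cS$ are independent, and by construction $W'$ and $\xi$ are
uncorrelated with both. Setting $V'=\av{W'^2}$ and $V_c=c^TJ^{-1}c$, we have
$V'+V_c\le V$. Equation~(\ref{defphi}) gives
$\av{(c^T\xi)^2}\le(\phi^{-1}-1)V_c$.

Now form the combination
\be
F-\av{F}-c^T(\hat\lambda-\lambda)=\left(1-\frac{\mu}{D}\right)Y+W'-c^T\xi\,.
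\ee
Divided by $(D-\mu)/2$, it satisfies \eq{unbiased}. The triangle and Cauchy--Schwarz
inequalities give
\be
\av{(W'-c^T\xi)^2}\le\Big[\sqrt{V'}+\sqrt{(\phi^{-1}-1)V_c}\Big]^2\le\frac{V}{\phi}\,,
\ee
and therefore
\be\label{transfer}
\frac{\sigma^2}{\sigma_0^2}\le1+\frac1\phi\,\frac{2V/D}{(1-\mu/D)^2}\,.
\ee

If $F$ is the cross-correlation of cleaned outputs, $\av{W}$ is the confusion term
computed in Ref.~\cite{Belgacem}. It does not appear in \eq{transfer}, where what
matters is the variance of $W$.

The difficulty is to find an $F$ for which $V$ can be controlled. Without subtraction,
$F=Y(s)$, the variance contains the shot noise
$\frac14\int\nu(d\theta)(h_\theta^TQh_\theta)^2$. Nearby sources have an SNR
distribution $dN\propto\rho^{-4}d\rho$, so this term grows without limit as closer
sources are included. With best-fit subtraction, adding one event can change the fits
of many others, and we have no general control of $V$.

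\subsection{Choice of the statistic}

Let $A$ be a symmetric matrix with $0\le A\le1$, and $w$ an auxiliary standard
Gaussian vector. Define the degraded data
\be
y=A^{1/2}s+(1-A)^{1/2}w=v+z\,,
\ee
where
\begin{align}
v&=\sum_iv_{\theta_i}\,,\qquad v_\theta=A^{1/2}h_\theta\,,\\
z&=A^{1/2}n+(1-A)^{1/2}w\,.
\end{align}
At $\omega=0$ the vector $z$ is standard Gaussian, with a density that we call
$\gamma(z)$, and is independent of the catalog. Hence $y$ has density
$p(y)=\av{\gamma(y-v)}_U$. We introduce
\be\label{defFA}
F_A(s)=-\av{\ln p(y)}_w\,,\qquad
W_A=\Big\langle\ln\frac{\gamma(z)}{p(y)}\Big\rangle_w\,.
\ee
Since $\av{|z|^2}_w=n^TAn+\tr(1-A)$, we have identically
\be
F_A=\tfrac12\,n^TAn+W_A+{\rm const}\,.
\ee
Split $Q=Q_+-Q_-$ into its positive and negative parts, so that $0\le Q_\pm\le1$ and
$Q_+Q_-=0$. For a detector pair these act on the sum and on the difference of the
whitened outputs. Our statistic is
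\be\label{defF}
F=F_{Q_+}-F_{Q_-}\,,
\ee
for which $W=W_{Q_+}-W_{Q_-}$ up to a constant.

To use \eq{poincare} we need the derivatives of $W_A$. Differentiating $p$ gives
$\nabla\ln p=\hat v-y$ and $\nabla\hat v=\Cov(v|y)$. With
$\Sigma=\av{\Cov(v|y)}$, it follows that
\begin{align}
\nabla_nW_A&=A^{1/2}\av{v-\hat v}_w\,,\label{grad}\\
\av{\nabla_n\nabla_nW_A}&=-A^{1/2}\Sigma A^{1/2}\,,\label{hess}\\
\Delta_\theta W_A&=\av{\ell_\theta}_w\,,\qquad
\ell_\theta\equiv\ln\frac{p(y)}{p(y+v_\theta)}\,.\label{addone}
\end{align}
It remains to bound $\ell_\theta$ and the reconstruction error
$m=\av{|v-\hat v|^2}=\tr\Sigma$.

\subsection{Evaluation of the influence of a single event}

Fix $\theta$. For a region $C$ of parameter space with $\nu(C)>0$, let
\be
Z_C=\int_C\nu(d\theta')\,e^{-|v_\theta-v_{\theta'}|^2/2}\,,
\ee
which counts the expected events in $C$ whose waveform resembles $v_\theta$. We define
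\be\label{defL}
\Lambda(\theta)=\min\left\{\frac{|v_\theta|^2}{2}\,,\;
\inf_C\,\ln\frac{1+\nu(C)}{Z_C}\right\}.
\ee
The first entry is half of a squared, weighted SNR. The second is a version of the
logarithmic Occam penalty for including the event in the catalog. Writing
$[x]_+=\max(x,0)$, we will show that
\begin{align}
0\le\av{\ell_\theta}&\le\Lambda(\theta)\,,\label{l1}\\
\av{[\ell_\theta]_+^2}&\le[\Lambda(\theta)+1]^2\,,\label{l2}\\
\av{[-\ell_\theta]_+^2}&\le4/e^2\,.\label{l3}
\end{align}

First, $\av{e^{-\ell_\theta}}=\int dy\,p(y+v_\theta)=1$. Jensen's inequality gives
$\av{\ell_\theta}\ge0$, and $[x]_+^2\le4e^{x-2}$ gives \eq{l3}.

For the remaining inequalities, suppose that a function $X(z,\eta)$ satisfies, for all
$y$,
\be\label{dom}
p(y+v_\theta)\ge\big\langle\gamma(y-v)\,e^{-X(y-v,\eta)}\big\rangle_U\,.
\ee
Let $\Psi(x)$ be either $x$ or $[x]_+^2$. In both cases $\Psi$ is non-decreasing and
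$t\,\Psi(\ln t)$ is convex. The function $\alpha\,\Psi(\ln(\alpha/\beta))$ is then
non-increasing in $\beta$ and jointly convex in $(\alpha,\beta)$. We apply it to
$\alpha=p(y)$ and $\beta=p(y+v_\theta)$, use \eq{dom} and Jensen's inequality for the
average over catalogs, and integrate over $y$. The result is
\be\label{compare}
\av{\Psi(\ell_\theta)}\le\av{\Psi(X(z,\eta))}\,.
\ee
If, for some $L\ge0$,
\be\label{Xcond}
\av{X}\le L\,,\qquad \Var X\le2L+1\,,
\ee
then $X\le X-\av{X}+L$ implies $\av{[X]_+^2}\le L^2+\Var X\le(L+1)^2$. So
Eqs.~(\ref{l1}) and (\ref{l2}) follow if, for each candidate value $L$ in \eq{defL},
we find an $X$ obeying Eqs.~(\ref{dom}) and (\ref{Xcond}).

For $L=|v_\theta|^2/2$, take $X=L+z\cdot v_\theta$. Then \eq{dom} is an equality,
$\av{X}=L$ and $\Var X=2L$.

For $L=\ln[(1+\nu(C))/Z_C]$, let $k$ be the number of events in $C$. We discard the
catalogs with $k=0$, write $1=\sum_{\theta_i\in C}1/k$ in the others, and use
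\eq{mecke}. With $\delta=v_\theta-v_{\theta'}$, this gives
\be\label{key}
p(y+v_\theta)\ge\int_C\nu(d\theta')\,
\Big\langle\frac{\gamma(y-v+\delta)}{1+k}\Big\rangle_U\,.
\ee
Denote by a bar the average over $\theta'\in C$ with the normalized weight
$\nu(d\theta')e^{-|\delta|^2/2}/Z_C$. Since
$\gamma(z+\delta)=\gamma(z)e^{-z\cdot\delta-|\delta|^2/2}$, Jensen's inequality gives
\be
\int_C\nu(d\theta')\,\gamma(z+\delta)\ge\gamma(z)\,Z_C\,e^{-z\cdot\bar\delta}\,.
\ee
Therefore \eq{dom} holds with
\be
X=\ln\frac{1+k}{Z_C}+z\cdot\bar\delta\,.
\ee
Concavity of the logarithm gives $\av{X}\le L$, and
$\Var X=|\bar\delta|^2+\Var\ln(1+k)$. For the first term,
\be
|\bar\delta|^2\le\overline{|\delta|^2}\le2\ln\overline{e^{|\delta|^2/2}}
=2\ln\frac{\nu(C)}{Z_C}\le2L\,.
\ee
For the second, \eq{poincare} and $\ln^2[(2+k)/(1+k)]\le1/(1+k)$ give
\be
\Var\ln(1+k)\le\Big\langle\frac{\nu(C)}{1+k}\Big\rangle=1-e^{-\nu(C)}\le1\,.
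\ee
This establishes \eq{Xcond}, and completes the proof of Eqs.~(\ref{l1})--(\ref{l3}).

The reason why overlaps play no role can be seen in \eq{key}. One way to account for
the added signal is to add a similar event to the catalog, leaving all the others as
they are. Any other way can only increase $p(y+v_\theta)$.

\subsection{Evaluation of the reconstruction error}

Replace $\nu$ by $t\nu$, with $0<t\le1$, and label by $t$ the corresponding
quantities. Differentiating the Poisson weights gives
\be
\partial_tp_t(y)=\int\nu(d\theta)\,[p_t(y-v_\theta)-p_t(y)]\,.
\ee
The mutual information $I_t$ is $-\int p_t\ln p_t$ plus a constant, and vanishes as
$t\to0$. Therefore
\be
\frac{dI_t}{dt}=-\int dy\,\partial_tp_t\,\ln p_t=\int\nu(d\theta)\,\av{\ell_\theta}_t\,.
\ee
From \eq{defL}, $\Lambda_t\le\Lambda+\ln(1/t)$. Using \eq{l1} at each $t$, integrating
from 0 to 1, and applying \eq{immse}, we obtain
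\be\label{mbound}
m\le2\int\nu(d\theta)\,[\Lambda(\theta)+1]\,.
\ee

\subsection{Result}

Let $\Lambda_\pm$, $\ell^\pm$, $\Sigma_\pm$ and $m_\pm$ refer to $A=Q_\pm$, and define
\be\label{defLbar}
\bL^2=\frac1N\sum_\pm\int\nu(d\theta)\,[\Lambda_\pm(\theta)+3]^2\,.
\ee
If $Q_-=0$, then $F_{Q_-}$ is constant and the corresponding terms are omitted, here
and below.

The ranges of $Q_+$ and $Q_-$ are orthogonal, so \eq{grad} gives
$\av{|\nabla_nW|^2}\le m_++m_-$. For real $x$ and $x'$,
\be
(x-x')^2\le([x]_++[-x']_+)^2+([x']_++[-x]_+)^2\,.
\ee
Together with Eqs.~(\ref{addone}), (\ref{l2}) and (\ref{l3}), this gives
\be
\av{(\Delta_\theta W)^2}\le\av{(\ell_\theta^+-\ell_\theta^-)^2}
\le\sum_\pm\left(\Lambda_\pm+1+\frac2e\right)^2.
\ee
We insert these bounds and \eq{mbound} into \eq{poincare}. Since
$(\Lambda+1+2/e)^2+2(\Lambda+1)\le(\Lambda+3)^2$, we find
\be
V\le N\bL^2\,.
\ee
From Eqs.~(\ref{slope}) and (\ref{hess}), $\mu=\sum_\pm\tr(Q_\pm^2\Sigma_\pm)$. By
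\eq{mbound} and the Cauchy--Schwarz inequality,
\be\label{mubound}
0\le\mu\le m_++m_-\le2\sqrt2\,N\bL<3N\bL\,.
\ee
Equation~(\ref{transfer}) now gives our main result. {\em Under the assumptions of
Sec.~\ref{sec:setup}, if $3N\bL<D$, then}
\be\label{main}
\boxed{\;\frac{\sigma^2}{\sigma_0^2}\le1+\frac{\epsilon}{\phi}\,,\qquad
\epsilon=\frac{2N\bL^2/D}{(1-3N\bL/D)^2}\,.\;}
\ee
Setting $N=RT$ and $D=4TB$ gives \eq{intro}.

\subsection{A population-independent form of the bound}

Suppose that the parameter space can be divided into $M$ cells, such that
$|h_\theta-h_{\theta'}|^2\le2$ within each cell. Choose for $C$ the cell containing
$\theta$. Then $Z_C\ge\nu(C)/e$, and $\Lambda_\pm\le\ln x+1$ with $x=1+1/\nu(C)$. The
mean of $x$ over the population is at most $1+M/N$, and $(\ln x+4)^2$ is increasing
and concave for $x\ge1$. Hence
\be\label{cells}
\bL^2\le2\left[\ln\left(1+\frac MN\right)+4\right]^2\,,
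\ee
without the factor 2 if $Q_-=0$. This holds however the events are distributed among
the cells.

For a stationary population, $M$, $N$ and $D$ are all proportional to $T$, up to edge
effects. Then the bound on $\epsilon$ is independent of $T$. As long as $\phi$ stays
bounded away from zero, i.e. the errors on $\lambda$ fall as $T^{-1/2}$, the error
$\sigma$ also falls as $T^{-1/2}$ and there is no floor.

Loud events are also harmless. For a smooth waveform family, the number of cells
needed for SNRs between $2^j$ and $2^{j+1}$ grows as a power of $2^j$, while the
number of such events falls as $8^{-j}$. Applying \eq{cells} to each of these shells,
their contributions to $\bL^2$ are $O(j^28^{-j})$, and the sum converges.

\section{Saturation of the bound}\label{sec:sharp}

We now show that, for any $\epsilon_0>0$ and $0<\phi\le1$, there is a sequence of
populations along which both sides of \eq{main} tend to $1+\epsilon_0/\phi$. They
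consist of events just too faint to be identified, whose Poisson fluctuations imitate
a change in $\omega$.

\subsection{The populations}

Let $Q$ be the identity on $D$ modes, and zero on one further mode $s_0$. We will let
a parameter $\rho$ tend to infinity, with
\be
\tau=\sqrt\rho\,,\quad K=\big\lceil e^{\rho^2/2+\rho\tau}\big\rceil\,,\quad
N_1=\frac{2\epsilon_0D}{\rho^4}\,.
\ee
Take $K$ orthonormal bases of the $D$ modes, with vectors $e_j$, $j=1,\dots,KD$, such
that $(e_j\cdot e_k)^2\le1/K$ for vectors in different bases. They exist for $D$ large
enough, because a fixed number of randomly rotated bases has overlaps
$O(\sqrt{\ln D/D})$ with high probability. We also take $D$ so large that
$N_1\to\infty$.

The first class of events has mean number $N_1$, divided equally among the waveforms
$\pm\rho\,e_j$. For $\phi=1$ this is the whole population, and it is known. For
$\phi<1$ we add a second class, with mean number $N_2=N_1\phi/(1-\phi)$, each event of
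which adds 1 to $s_0$. Both rates are then multiplied by an unknown $\lambda$, whose
true value is 1. In this case $J=N=N_1+N_2$, and $\hat\lambda=s_0/N_2$ has variance
$(N_2+1)/N_2^2$. So \eq{defphi} holds with an efficiency that tends to $N_2/N=\phi$.

From \eq{defL}, $N\bL^2\le N_1(\rho^2/2+3)^2+9N_2$. Hence $N\bL/D\to0$, and the
right-hand side of \eq{main} is at most $1+\epsilon_0/\phi+o(1)$.

\subsection{Lower bound on the error}

For an event of the first class let $u_\theta=n\cdot h_\theta/\rho$, which is a
standard Gaussian variable. With $\Theta$ the step function, define
\be
g(u)=\Theta(\tau-u)\,,\qquad \psi(u)=g(u-\rho)\,e^{\rho u-\rho^2/2}\,,
\ee
and
\be
\Xi=\sum_ig(u_{\theta_i})-\int\nu(d\theta)\,\psi(u_\theta)\,,
\ee
where the sum and the integral run over the first class. For any statistic $G(s)$,
\eq{mecke} followed by the shift $n\to n-h_\theta$ gives
\begin{align}
\Big\langle G(s)\sum_ig(u_{\theta_i})\Big\rangle
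&=\int\nu(d\theta)\,\av{G(s+h_\theta)\,g(u_\theta)}\nonumber\\
&=\int\nu(d\theta)\,\av{G(s)\,\psi(u_\theta)}\,.
\end{align}
Thus $\av{G\,\Xi}=0$.

Let $\chi$ be the even part of $\psi-g$. The same shift gives $\av{\chi}=0$ and
\be
b\equiv\av{u^2\chi}=\av{(2\rho u+\rho^2)g}=\rho^2[1+o(1)]\,.
\ee
Therefore $\chi=\frac b2(u^2-1)+\chi_4$, where $\chi_4$ contains only Hermite
polynomials of even degree $\ge4$. Since $0\le\psi\le K$ and $\av{\psi}\le1$,
\be
\av{\chi_4^2}\le\av{\psi^2}+\av{g^2}\le2K\,.
\ee
Using $\sum_j[(n\cdot e_j)^2-1]=2KY$, we can write
\be\label{Xisplit}
\Xi=\Xi_1-\frac{N_1b}{D}\,Y-\Xi_4\,,
\ee
where
\begin{align}
\Xi_1&=\sum_ig(u_{\theta_i})-\int\nu(d\theta)\,g(u_\theta)\,,\\
\Xi_4&=\frac{N_1}{KD}\sum_j\chi_4(n\cdot e_j)\,.
\end{align}
Hermite polynomials of $n\cdot e_j$ and of $n\cdot e_k$ have correlation coefficient
$(e_j\cdot e_k)^l$ if they have the same degree $l$, and zero otherwise. Moreover
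$\sum_k(e_j\cdot e_k)^4\le2$, since the basis containing $e_j$ contributes 1 and each
of the others at most $1/K$. It follows that $\av{\Xi_4Y}=0$ and
\be
\av{\Xi_4^2}\le\frac{N_1^2}{KD}\,2\av{\chi_4^2}\le\frac{4N_1^2}{D}=o(N_1)\,.
\ee
At fixed $n$, the quantity $\Xi_1-(1-\phi)\cS$ is a Poisson sum with its mean removed,
so it is uncorrelated with every function of $n$. Since $\av{g}\to1$, its variance is
\be
N_1\av{(g-1+\phi)^2}+N_2(1-\phi)^2=\phi N_1[1+o(1)]\,.
\ee
Consequently $H=\Xi_1-(1-\phi)\cS-\Xi_4$ is uncorrelated with $Y$, and
$\av{H^2}=\phi N_1[1+o(1)]$.

Now let $G$ be any estimator satisfying \eq{unbiased}. From $\av{G\,\Xi}=0$ and
\eq{Xisplit} we get $\av{GH}=N_1b/D$. Projecting $G$ on the orthogonal variables $Y$
and $H$,
\be
\av{G^2}\ge\frac2D+\frac{(N_1b/D)^2}{\av{H^2}}
=\sigma_0^2\left[1+\frac{\epsilon_0}{\phi}+o(1)\right].
\ee
This matches the upper bound, so the coefficient of $\epsilon/\phi$ in \eq{main}
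cannot be reduced.

The same conclusion holds for a pure cross-correlation filter with flat $q(f)$. It is
enough to take two independent copies of the construction, with $Q=+1$ in one and
$Q=-1$ in the other, since their Fisher informations add. Observe also that here
$M=2KD+1$, so $\ln(M/N)=(\rho^2/2)[1+o(1)]$ and the square of the logarithm in
\eq{cells} is needed. Finally, the foreground power per mode, $N_1\rho^2/D$, tends to
zero in these examples. A foreground far below the instrumental noise can therefore
cost a finite fraction of the sensitivity, even if its mean spectrum is known exactly.

\section{Application to a 3G network}\label{sec:numbers}

\subsection{Orders of magnitude}

The inputs of this subsection are estimates. We have not computed them from noise
curves or simulated catalogs, so the numbers only illustrate the size of \eq{intro}.

For the CE pair, Ref.~\cite{Belgacem} finds that the dominant frequencies are about
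$10$--$30$~Hz, and we take $B=15$~Hz. The posterior odds of a candidate with SNR
$\rho$ are roughly $Z_Ce^{\rho^2/2}$. The second entry in \eq{defL} is therefore
about $\rho_*^2/2$, where $\rho_*$ is the SNR at which a candidate is as likely to be
real as not. The customary $\rho_*\simeq8$ suggests $\bL\simeq30$. Loud events raise
this average slowly, while faint events and the weighting by $Q_\pm$ lower it.

Table~\ref{tab} shows the result for three rates. The first is that of
Ref.~\cite{Belgacem}, $8\times10^5$ events per year. The second corresponds to the
event counts of Ref.~\cite{Zhong}, where half of the BNSs are detected, so that
$\phi\simeq1/2$ if only the rate is unknown. The third represents a low BNS rate. With
$\bL=40$ the entries of the second row would be $1.41$ and $1.72$. More flexible
population models have smaller $\phi$.

\begin{table}[t]
\begin{tabular}{cccc}
\toprule
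$R$ (Hz) & $\epsilon$ & $\phi=1$ & $\phi=1/2$\\
\midrule
0.025 & 0.81 & 1.35 & 1.62\\
0.017 & 0.54 & 1.24 & 1.45\\
0.005 & 0.15 & 1.08 & 1.15\\
\bottomrule
\end{tabular}
\caption{Upper bound on $\sigma/\sigma_0$ (last two columns) from \eq{intro}, for the
assumed values $B=15$~Hz and $\bL=30$. It does not depend on the observation time.}
\label{tab}
\end{table}

The bound charges a well-resolved event at least as much as a marginal one. For a
network that resolves many of its sources, we therefore expect the actual loss to be
smaller. This can be tested with any subtraction pipeline, by measuring $V$ and $\mu$
in simulations and inserting them into \eq{transfer}.

\subsection{Errors in the model}

The same formulas limit the response of $F$ to model errors, at first order. A change
$\delta\nu$ of the population, not necessarily within the family labeled by $\lambda$,
shifts $\av{F}$ by $\int\delta\nu(d\theta)\av{\Delta_\theta W}$. From \eq{l1},
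\be
|\delta\av{F}|\le\int|\delta\nu(d\theta)|\,\max(\Lambda_+,\Lambda_-)\,.
\ee
The statistical fluctuation of $F$ is of order $(2TB)^{1/2}$, or $3\times10^4$ in one
year. With $\Lambda\simeq30$, it takes at least of order $10^3$ unmodeled events in
that year to produce a shift of one standard deviation.

An error $\delta\mathcal{N}$ in the whitened noise spectral densities satisfies
$\tr(Q\,\delta\mathcal{N})=0$ for a cross-correlation filter. Equations~(\ref{slope}),
(\ref{hess}) and (\ref{mubound}) then give
$|\delta\av{F}|\le\frac32N\bL\,\|\delta\mathcal{N}\|$, in terms of the operator norm.

\section{Conclusions}\label{sec:concl}

The confusion floor left by the subtraction of resolved sources is a property of that
procedure. When the population is described by a model whose parameters can be
measured, the foreground multiplies the variance of the optimal search by at most
$1+\epsilon/\phi$, with $\epsilon\simeq R\bL^2/(2B)$ for a detector pair. This single
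factor includes the unresolved sources, the errors on the resolved ones, false
detections, shot noise and overlaps. Without further information on the waveforms or
on the population, its coefficient cannot be improved.

The result has limits. It assumes Gaussian noise of known covariance and exact
waveforms, and waveform errors are known to bias these searches~\cite{Clarke}. It
concerns the information in the data, and says nothing about the cost of sampling the
posterior of a whole catalog. The populations that saturate it are idealized, and
accurate values of $B$, $\bL$ and $\phi$ for a given network require a numerical
evaluation.

\appendix

\section{Comparison with the literature}\label{app:comp}

{\em Subtraction of resolved sources.} Reference~\cite{Belgacem} evaluates the mean
residual correlation after maximum-likelihood subtraction, neglecting correlations
between the reconstructions of different events. Its upper bound on the resulting bias
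grows as $T^{1/2}$ in units of $\sigma_0$. It mentions that one might dig below this
level with further work. Equations~(\ref{zero}) and (\ref{main}) remove the bias and
bound the price by a factor independent of $T$; the additional input is a population
model. The projection method~\cite{Cutler,Sharma} and the subtraction of the expected
residual power~\cite{Pan} reduce the errors on resolved events, but do not act on the
unresolved ones.

{\em Population-based methods.} Li, Yu and Pan~\cite{Li} infer the sub-threshold BNS
foreground from the detected events, analyzed one at a time. They forecast a
percent-level error in one year, below the detector sensitivity. Zhong {\em et
al.}~\cite{Zhong} notch out the BBHs, and fit the BNS population together with the
background using an approximately factorized likelihood. Their error on the amplitude
is about $60\%$ and $90\%$ above the ideal one, for two and four population
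parameters. The idea that population information removes the floor is thus already in
these works. What \eq{main} adds is a proof valid for general Poisson populations and
networks, an explicit worst-case cost, and a matching lower bound. Table~\ref{tab}
suggests that there is room to improve on the factors of Ref.~\cite{Zhong}, but it
does not establish this for their setup, since our inputs are estimates and the fitted
parameters differ.

{\em Joint Bayesian analyses.} Marginalizing over events without a threshold was
proposed by Smith and Thrane~\cite{Smith}, and extended to a cosmological background
in Ref.~\cite{Biscoveanu}. Clarke, Biscoveanu and Haster~\cite{Clarke} demonstrate it
for CE with at most one BBH per data segment and known source distributions. They
leave overlapping BNS signals and joint population inference to future work.
Background searches in the residual of a global fit have been studied for
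LISA~\cite{Rosati}. The statistic $U$ of Sec.~\ref{sec:cancel} is the weak-signal form
of this approach, and we do not claim it as new. Our result bounds its sensitivity
with overlapping signals and unknown population parameters. We are not aware of an
earlier bound of this kind.

{\em Statistical methods.} The logarithm in the definition of $W_A$ is the information
density of a Gaussian channel, and the use of the Gaussian Poincar\'e inequality to
control such quantities is known in coding theory~\cite{PV,Fong}. Truncating a
likelihood ratio, as in our function $\psi$, is a standard device in sparse signal
detection~\cite{Ingster}. Minimax rates for estimating a noise variance in the
presence of an unknown vector that is sparse in one orthonormal basis are studied in
Ref.~\cite{Comminges}. The new steps here are the use of \eq{defF} as a substitute for
the cross-correlation, the single-event bounds (\ref{l1})--(\ref{l3}) for an arbitrary
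waveform family, and the matching construction of Sec.~\ref{sec:sharp}.

\end{document}
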